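\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{Poisson pencils without singularities on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson pencil on an odd-dimensional manifold is generic at a point if all its non-zero brackets have corank one there. We prove that a closed manifold carrying an everywhere generic pencil has infinite fundamental group. More precisely, either this group has an infinite linear quotient, or the manifold is covered by a Euclidean space. In particular, every Poisson pencil on a sphere $S^{2n+1}$, $n\geq 1$, has singular points.\par
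The proof has two main steps. If the curvature of the pencil is non-zero at one point, then the Liouville foliation is transversely parallelizable on the whole manifold. In this case action variables exist even when the Liouville leaves are not compact.
\end{abstract}
\centerline{MSC: 53D17, 37J35, 53A60, 57R30}

\section{Introduction}

Since the work of F.\,Magri \cite{Magri}, compatible Poisson brackets have been a standard source of integrable systems. In dimension $2n+1$, a pencil of such brackets in general position defines a foliation with $n$-dimensional leaves. It is cut out by the Casimir functions of all the brackets, and it plays the role of the foliation by Liouville tori. The points where the pencil is not in general position govern the singularities of the integrable system, see \cite{BI}.\par
The local geometry at generic points is well understood. I.\,Gelfand and I.\,Zakharevich \cite{GZ,GZ2} and F.-J.\,Turiel \cite{Turiel} reduced it to the geometry of Veronese webs. A.\,Izosimov expressed flatness by a curvature form in dimension three \cite{Iz} and by invariant densities in higher dimensions \cite{Iz2}.\par
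We consider the global question. Can a pencil on a closed simply connected manifold be generic everywhere, or does topology force singular points? For Nijenhuis operators, which are the even-dimensional counterpart of such pencils, finding obstructions of this kind is one of the basic problems listed by A.\,Bolsinov, A.\,Konyaev and V.\,Matveev \cite{BKM}.\par
The obvious necessary conditions do not decide the question. A single bracket may have corank one everywhere: this happens on $S^3$ thanks to the Reeb foliation, and on $S^5$ by a theorem of Y.\,Mitsumatsu \cite{Mitsumatsu}. If the Jacobi identity is dropped, an everywhere generic pair of bivectors exists on every odd-dimensional parallelizable manifold, for instance on $S^7$.\par
In dimension three, a generic pencil gives three foliations which meet along a flow. Such foliated webs on closed $3$-manifolds were classified by \'E.\,Ghys \cite{Ghys}. In higher dimensions we know of no earlier obstruction beyond those carried by the tangent bundle.\par
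We answer the question in all odd dimensions: a closed manifold with an everywhere generic pencil has infinite fundamental group (Theorem \ref{mainThm}). The manifold and the pencil are only assumed to be smooth, and nothing is assumed about the leaves. We do not classify the closed manifolds which do carry such pencils.\par
The proof is organized by the curvature of the pencil. If it vanishes, the first Betti number is positive, possibly after passing to a double cover. If it does not, the Liouville foliation has a transverse parallelism (Theorem \ref{dichThm}). This alternative is modelled on the Lichnerowicz-type theorems for conformal foliations, see \cite{Ghys,Tarquini,Zhukova}. Next, an averaging procedure gives a flat connection (Theorem \ref{conThm}), which for compact leaves is the one defined by J.\,Duistermaat's period lattice \cite{Duistermaat}. If its monodromy is trivial, the symplectic foliation has no vanishing cycles, and S.\,Novikov's theorem applies. This last step adapts the classical argument that $S^3$ has no locally free action of $\R^2$ \cite{Lima,Novikov}.

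\section{Generic Poisson pencils}

Manifolds are connected, and tensor fields and foliations are real and $C^\infty$-smooth. The manifold $M$ has dimension $2n+1$, where $n\geq 1$.

\begin{definition}
Let $P,Q$ be bivector fields on $M$ all of whose linear combinations are Poisson. The set of these combinations is a \textit{Poisson pencil}. A point $x$ is \textit{generic} if
$$
\operatorname{rank}\,(\alpha P(x)+\beta Q(x))=2n\quad\mbox{for all }(\alpha,\beta)\in\Complex^2\setminus\{0\},
$$
and \textit{singular} otherwise. The pencil is \textit{generic} if it has no singular points. It is \textit{flat} if near each point there are coordinates in which both $P$ and $Q$ are constant.
\end{definition}

Let the pencil be generic, and let $\mu$ be a volume form on $M$. Define $1$-forms $\omega_0,\dots,\omega_n$ by
\begin{align}\label{omega}
\omega(\lambda)=\omega_0+\lambda\omega_1+\dots+\lambda^n\omega_n=\iota_{(P+\lambda Q)^n}\,\mu .
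\end{align}
For real $\lambda$, the kernel of $\omega(\lambda)$ is tangent to the symplectic foliation of $P+\lambda Q$. Hence
\begin{align}\label{frob}
\omega(\lambda)\wedge\dd\omega(\lambda)=0 .
\end{align}

\begin{statement}\label{linAlg}
The forms $\omega_0,\dots,\omega_n$ are pointwise independent. Their span $U\subset T^*M$ is isotropic for $P$ and $Q$. The vector fields $X_i=P\omega_i$, $1\leq i\leq n$, form a frame of the annihilator of $U$.
\end{statement}
\begin{proof}
By the Jordan--Kronecker theorem \cite{Thompson}, the space $T^*_xM\otimes\Complex$ has a basis $e_0,\dots,e_n$, $f_1,\dots,f_n$ in which the only non-zero pairings, up to skew-symmetry, are $P(e_i,f_i)=1$ and $Q(e_{i-1},f_i)=-1$. The kernel of $P+\lambda Q$ is spanned by $\sum\lambda^ie_i$. So $\omega(\lambda)=c(\lambda)\sum\lambda^ie_i$ for a non-zero polynomial $c$. Comparing degrees, we see that $c$ is constant. This gives the first two claims. The third follows, because the kernel of $P$ is spanned by $\omega_0$.
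\end{proof}

The annihilator of $U$ is the intersection of the integrable distributions $\ker\omega(\lambda)$, so it is integrable.

\begin{definition}
The foliation $\LL$ given by $\omega_0=\dots=\omega_n=0$ is the \textit{Liouville foliation} of the pencil.
\end{definition}

We denote by $Y_0,\dots,Y_n$ any vector fields with $\omega_i(Y_j)=\delta_{ij}$.

\begin{remark}\label{openRem}
The fields $X_i,Y_j$ trivialize $TM$. Conversely, an open parallelizable manifold of dimension $2n+1$ immerses in $\R^{2n+1}$ \cite{Hirsch}, and a constant generic pencil can be pulled back to it. Thus an \textit{open} orientable manifold carries a generic pencil if and only if it is parallelizable.
\end{remark}

\section{Facts about foliations}

Let $\FF$ be a foliation of codimension $m$. A function or a form is \textit{basic} if in every foliation chart it is pulled back from the space of plaques. A vector field is \textit{foliate} if in every chart it projects to that space. Local flows of foliate fields send leafwise paths to leafwise paths.

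\begin{definition}
The foliation $\FF$ is \textit{transversely parallelizable} if it is the common kernel of $m$ pointwise independent basic $1$-forms.
\end{definition}

In this case a vector field is foliate if and only if these forms take basic values on it.

\begin{theorem}[Molino \cite{Molino}]\label{molino}
The closures of the leaves of a transversely parallelizable foliation on a closed manifold are the fibres of a smooth locally trivial fibration.
\end{theorem}

A transverse parallelism also allows one to smooth functions. Let $V_1,\dots,V_m$ be vector fields dual to the defining forms, and let $\Xi_t$ be the time-one flow of $\sum t_iV_i$. Let $\rho_\varepsilon$ be a standard mollifier on $\R^m$. Put
$$
h_\varepsilon=\int_{\R^m}(h\circ\Xi_t)\,\rho_\varepsilon(t)\,\dd t .
$$

\begin{statement}\label{smoothing}
Suppose that in every foliation chart the function $h\in L^2_{\mathrm{loc}}$ depends only on the transverse coordinates. Then, on any relatively compact open set, $h_\varepsilon$ is smooth and basic for small $\varepsilon$, and $h_\varepsilon\to h$ in $L^2$.
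\end{statement}
\begin{proof}
In a chart, $\Xi_t$ descends to the space of plaques for small $t$. There the map $t\mapsto\Xi_t(y)$ is a diffeomorphism near $t=0$. A change of variables shows that $h_\varepsilon$ is obtained from $h$ by an integral operator in the transverse coordinates with a smooth kernel. The convergence holds because $h\circ\Xi_t\to h$ in $L^2_{\mathrm{loc}}$ as $t\to0$.
\end{proof}

Now let $m=1$.

\begin{definition}
A \textit{vanishing cycle} is a continuous family of leafwise loops $\gamma_t$, $0\leq t\leq1$, such that
\begin{enumerate}
\item for each value $z$ of the loop parameter, the curve $t\mapsto\gamma_t(z)$ is transverse to $\FF$;
\item $\gamma_t$ is contractible in its leaf for $t>0$, but not for $t=0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Novikov \cite{Novikov}, see also \cite{CLN}]\label{novikov}
Let $\FF$ be a co-oriented foliation of codimension one on a closed manifold $N$ of dimension at least three. If $\FF$ has no vanishing cycles, then no closed transversal is contractible in $N$, and the fundamental group of every leaf injects into $\pi_1(N)$.
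\end{theorem}

\begin{theorem}[Palmeira \cite{Palmeira}]\label{palmeira}
Suppose that a simply connected manifold of dimension $d\geq3$ has a foliation whose leaves are closed subsets diffeomorphic to $\R^{d-1}$. Then the manifold is diffeomorphic to $\R^d$.
\end{theorem}

\section{Torsion and curvature of a pencil}

\begin{statement}\label{structure}
There are a unique $1$-form $\theta$ and unique sections $\tau_0,\dots,\tau_n$ of $\Lambda^2U$ such that
\begin{align}\label{strEq}
\dd\omega_i=\theta\wedge\omega_i+\tau_i,\qquad \sum_{i=0}^n\iota_{Y_i}\tau_i=0 .
\end{align}
If $\mu$ is replaced by $e^f\mu$, then $\omega_i,\theta,\tau_i$ are replaced by $e^f\omega_i$, $\theta+\dd f$, $e^f\tau_i$.
\end{statement}
\begin{proof}
Let $X$ be tangent to $\LL$. By (\ref{frob}), $\iota_X\dd\omega(\lambda)=a(\lambda)\,\omega(\lambda)$ for some $a(\lambda)$. Evaluation on $Y_0$ shows that $a$ is a polynomial in $\lambda$. Evaluation on $Y_n$ shows that $\lambda^na(\lambda)$ has degree at most $n$. So $a$ does not depend on $\lambda$.

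The first equation in (\ref{strEq}) therefore holds, with $\tau_i\in\Lambda^2U$, exactly when $\theta$ extends the map $X\mapsto a$. Adding a section $\varphi$ of $U$ to $\theta$ adds $n\varphi$ to $\sum\iota_{Y_i}\tau_i$. So the second equation fixes the extension. The transformation rule follows from uniqueness.
\end{proof}

\begin{definition}
The volume form $\mu$ is \textit{adapted} if $\theta$ vanishes on $\LL$. Equivalently, all the forms $\omega_i$ are basic for $\LL$.
\end{definition}

For $X,X'$ tangent to $\LL$ we have $L_X\omega_i=\theta(X)\,\omega_i$, and hence $\theta([X,X'])=X\theta(X')-X'\theta(X)$. So $\theta$ is closed along the leaves, and adapted volume forms exist locally. For such a form, equations (\ref{strEq}) can be solved on the space of plaques. By uniqueness, $\theta$ and $\tau_i$ are then basic. In particular, the $2$-form $\Theta=\dd\theta$, which does not depend on $\mu$, is a section of $\Lambda^2U$.

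\begin{definition}
Let $|\tau|$ and $|\Theta|$ be the Euclidean norms of the arrays of components of $(\tau_0,\dots,\tau_n)$ and of $\Theta$ in the frame $\omega_j\wedge\omega_k$. The \textit{curvature function} of the pencil is
$$
\kappa=|\tau|^4+|\Theta|^2 .
$$
\end{definition}

Replacing $\mu$ by $e^f\mu$ multiplies $\kappa$ by $e^{-4f}$. If $\mu$ is adapted, then $\kappa$ is basic.

\begin{remark}
The function $\kappa$ vanishes identically if and only if the forms $\omega_i$ have a common integrating factor near every point. This means that the Veronese web is trivial. By \cite{GZ,GZ2,Turiel}, it is equivalent to flatness of the pencil.

For $n=1$ we have $\tau=0$, and $\Theta$ is a constant multiple of the curvature form of \cite{Iz}, that is, of the pull-back of the Blaschke curvature. For canonical connections of Veronese webs in general, see \cite{Krynski}.
\end{remark}

\section{Non-flat pencils on closed manifolds}

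On the set where $\kappa\neq0$, the volume form $\kappa^{1/4}\mu$ is adapted. This set need not be dense, and the form degenerates on its boundary. Nevertheless, one point of non-zero curvature is enough.

\begin{theorem}\label{dichThm}
Let $M$ be a closed orientable manifold with a generic pencil. If $\kappa$ is not identically zero, then $M$ has an adapted volume form. In particular, $\LL$ is transversely parallelizable.
\end{theorem}

We prove this in Section \ref{proof1}. The next two examples show that the assumption on $\kappa$ cannot be dropped, and that it is satisfied by some pencils in every odd dimension.

\begin{example}\label{hopf}
On $\R^3\setminus\{0\}$ put $r^2=x^2+y^2+z^2$ and
$$
P=r^2\,\partial_y\wedge\partial_z,\qquad Q=r^2\,\partial_z\wedge\partial_x .
$$
This generic pencil is invariant under $v\mapsto2v$, so it descends to $S^2\times S^1$. The form $\omega(\lambda)$ is a $\lambda$-independent multiple of $\dd x+\lambda\,\dd y$, so $\kappa=0$. The two halves of the $z$-axis give closed leaves of $\LL$ with non-trivial linear holonomy. Hence there is no adapted volume form.
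\end{example}

\begin{example}
Consider the torus $T^{2n+1}$ with coordinates $z,x_0,\dots,x_{n-1},p_0,\dots,p_{n-1}$. Let $f(z)$ be a non-constant periodic function, and put
$$
P+\lambda Q=\bigl(\partial_{x_0}+(f(z)-\lambda)\,\partial_z\bigr)\wedge\partial_{p_0}+\sum_{j=1}^{n-1}\bigl(\partial_{x_j}-\lambda\,\partial_{x_{j-1}}\bigr)\wedge\partial_{p_j}.
$$
The $2n$ vector fields in this formula commute and are independent for each $\lambda\in\Complex$, and $Q$ has rank $2n$. So this is a generic Poisson pencil. For a suitable constant volume form,
$$
\omega(\lambda)=\dd z+(\lambda-f(z))\sum_{j=0}^{n-1}\lambda^j\,\dd x_j .
$$
An integrating factor of $\omega_n$ depends only on $x_{n-1}$. If it is also an integrating factor of $\omega_{n-1}$, then $f'=0$ for $n\geq2$, and $f''=0$ for $n=1$. Neither holds everywhere, so $\kappa\not\equiv0$.
\end{example}

\section{Action variables without compact leaves}

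Denote by $\Sy$ the symplectic foliation of $P$. It is given by $\omega_0=0$.

\begin{theorem}\label{conThm}
Let $M$ be a closed manifold with a generic pencil and an adapted volume form. Then
\begin{enumerate}
\item the fields $X_1,\dots,X_n$ commute, so the leaves of $\LL$ are the orbits of a locally free action $\phi$ of $\R^n$;
\item there is an $n\times n$ matrix $\Gamma=(\Gamma^i_j)$ of basic $1$-forms on $M$ such that
\begin{align}\label{flatEq}
\dd\Gamma+\Gamma\wedge\Gamma=0,
\end{align}
and such that, along the leaves of $\Sy$,
\begin{align}\label{torsionEq}
\dd\omega_j=\sum_{i=1}^n\Gamma^i_j\wedge\omega_i,\qquad 1\leq j\leq n .
\end{align}
\end{enumerate}
\end{theorem}

We prove this in Section \ref{proof2}. By (\ref{flatEq}), the system $\dd f+\Gamma f=0$ for a column $f=(f^1,\dots,f^n)$ has $n$ independent local solutions. So it has a monodromy representation $\pi_1(M)\to\mathrm{GL}(n,\R)$. By (\ref{torsionEq}), for each solution the form
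\begin{align}\label{actionForm}
a=\sum_{j=1}^nf^j\omega_j
\end{align}
is closed along $\Sy$. These forms take the place of the differentials of action variables.

\section{The fundamental group}

\begin{theorem}\label{mainThm}
Let $M$ be a closed manifold of dimension $2n+1\geq3$ which carries a generic Poisson pencil. Then at least one of the following holds:
\begin{enumerate}
\item $\pi_1(M)$ has a finite-dimensional real representation with infinite image;
\item the universal cover of $M$ is diffeomorphic to $\R^{2n+1}$.
\end{enumerate}
In particular, on a closed odd-dimensional manifold with finite fundamental group every Poisson pencil has a singular point.
\end{theorem}

We prove this in Section \ref{proof3}. Example \ref{hopf} shows that the second property may fail.

\begin{example}
Let $M$ be $S^7$, or a compact semisimple Lie group of odd dimension. Then $M$ is parallelizable, so it has a pair of bivector fields which is generic at every point. By Remark \ref{openRem}, the complement of a point carries a generic Poisson pencil. By Theorem \ref{mainThm}, $M$ itself does not.
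\end{example}

\begin{example}
Let $P$ be Mitsumatsu's corank one Poisson structure on $S^5$. For every Poisson structure $Q$ compatible with $P$, some non-trivial complex linear combination of $P$ and $Q$ has rank at most two somewhere.
\end{example}

\begin{remark}
The theorem is specific to corank one. Let $\sigma_1,\sigma_2$ be the standard Poisson structures on the factors of $S^2\times S^2$. Then $\sigma_1+\sigma_2$ and $\sigma_1+2\sigma_2$ span a pencil of corank zero whose algebraic type is constant and generic. Let $V_1,V_2,V_3$ be the Hopf fields on the factors of $S^3\times S^3\times S^3$. Then all non-trivial combinations of $V_1\wedge V_3$ and $V_2\wedge V_3$ are Poisson and have rank two everywhere.
\end{remark}

\section{Proof of Theorem \ref{dichThm}}\label{proof1}

Fix any volume form $\mu$. On $\hat M=M\times\R$, with coordinate $s$ on the second factor, put
$$
\hat\omega_i=e^s\omega_i,\qquad\hat\theta=\theta+\dd s,\qquad\hat\kappa=e^{-4s}\kappa .
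$$
Locally $\mu=e^f\mu'$ with $\mu'$ adapted. In terms of $s'=s+f$, these objects become $e^{s'}\omega_i'$, $\theta'+\dd s'$ and $e^{-4s'}\kappa'$. Hence the $n+2$ independent forms $\hat\omega_i,\hat\theta$ define a foliation $\hat\LL$, and they and the function $\hat\kappa$ are basic for it.

Each leaf of $\hat\LL$ covers a leaf of $\LL$. The leaves over a given leaf of $\LL$ differ by translations in $s$. So we may define
$$
\delta(x)=\sup_\Lambda s-\inf_\Lambda s\in[0,\infty],
$$
where $\Lambda$ is any leaf of $\hat\LL$ over the leaf through $x$.

The vector fields
$$
\hat Y_i=e^{-s}\bigl(Y_i-\theta(Y_i)\,\partial_s\bigr),\qquad 0\leq i\leq n,
$$
are foliate, since $\hat\omega_j(\hat Y_i)=\delta_{ij}$ and $\hat\theta(\hat Y_i)=0$. For $t\in\R^{n+1}$ let $\Phi_t$ be the time-one flow of $\sum t_i\hat Y_i$. These fields are bounded on $\{s\geq-2\}$, and $M$ is compact. Hence there is $r>0$ such that
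\begin{align}\label{flowBound}
\mbox{for }|t|\leq r,\mbox{ the map }\Phi_t\mbox{ is defined on }\{s>-1\}\mbox{ and changes }s\mbox{ by at most }1 .
\end{align}

\begin{lemma}\label{finiteLemma}
If $\delta(x)<\infty$, then $\delta\leq\delta(x)+2$ near $x$.
\end{lemma}
\begin{proof}
Choose a point $\hat x$ over $x$ whose leaf $\Lambda$ lies in $\{s\geq1\}$. Let $|t|\leq r$. By (\ref{flowBound}), $\Phi_t$ maps $\Lambda$ onto an open subset of a leaf $\Lambda'$, and $s\geq0$ on this subset.

This subset is also closed in the leaf topology. Indeed, let $y\in\Lambda'$ be in its closure. Then $s(y)\geq0$, so $\Phi_{-t}$ is defined on a plaque around $y$ and maps it into one leaf. The plaque meets $\Phi_t(\Lambda)$, so this leaf is $\Lambda$. Hence $y\in\Phi_t(\Lambda)$.

Thus $\Phi_t(\Lambda)=\Lambda'$, and the oscillation of $s$ on $\Lambda'$ is at most $\delta(x)+2$. It remains to note that, for small $t$, the projections of the points $\Phi_t(\hat x)$ fill a transversal to $\LL$ through $x$.
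\end{proof}

\begin{lemma}\label{infiniteLemma}
If $\delta(x)=\infty$, then $\delta=\infty$ and $\kappa=0$ near $x$.
\end{lemma}
\begin{proof}
For each $k$, take a leafwise path over the leaf of $x$ whose end is higher than its beginning by at least $k$. Discard the part before a point where $s$ is minimal, and translate the rest in $s$. We get a leafwise path $c_k$ which starts at a point $(x_k,0)$, stays in $\{s\geq0\}$, and ends in $\{s\geq k\}$. Here $x_k$ lies on the leaf of $x$. We may assume that $x_k\to z$.

By (\ref{flowBound}), for $|t|\leq r$ the map $\Phi_t$ is defined along the whole of $c_k$. So the leaf through $\Phi_t(x_k,0)$ reaches the height $k-1$.

Lift $X_1,\dots,X_n$ to vector fields tangent to $\hat\LL$. Let $\psi_p$ be the time-one flow of their linear combination with coefficients $p\in\R^n$. For $y\in M$ consider the map
$$
(t,p)\mapsto\mathrm{pr}_M\,\psi_p\,\Phi_t(y,0),\qquad|t|<r,\ |p|<1 .
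$$
Its differential at the origin is invertible, and it depends smoothly on $y$. So, for all $y$ close to $z$, its image contains a fixed open neighbourhood $B$ of $z$. Moreover, $|s|\leq C$ at the points $\psi_p\Phi_t(y,0)$, for some constant $C$.

Let $w\in B$. Taking $y=x_k$, we see that the leaf through $(w,0)$ reaches the height $k-1-C$ for all large $k$. Hence $\delta(w)=\infty$. The function $\hat\kappa$ is constant on this leaf and does not exceed $e^{-4s}\max_M\kappa$. Hence $\kappa(w)=0$.

Both properties propagate along the leaves of $\LL$. The union of the leaves which meet $B$ is open, and it contains $x$ because $x_k\in B$ for large $k$.
\end{proof}

By the two lemmas, the set $\{\delta=\infty\}$ is open and closed, and $\kappa$ vanishes on it. Since $\kappa\not\equiv0$, this set is empty. By Lemma \ref{finiteLemma} and compactness, $\delta\leq D$ for some constant $D$.

Let $h$ be the indicator function of the union of the leaves of $\hat\LL$ which meet $M\times(0,1)$. This union is open and lies in $M\times[-D,D+1]$. Apply Proposition \ref{smoothing} on $M\times(-D-2,D+3)$, and extend the result by zero. We get a smooth basic function $u\geq0$ on $\hat M$ with compact support, which equals $1$ on $M\times\{1/2\}$. Put
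$$
F(x)=\int_\R u(x,b)\,e^{-b}\,\dd b>0 .
$$
The function
$$
e^sF(x)=\int_\R u(x,s+b)\,e^{-b}\,\dd b
$$
is basic, because translations in $s$ preserve $\hat\LL$. Along $\hat\LL$ we have $\dd s=-\theta$. Therefore $\theta=\dd\log F$ along $\LL$. By Proposition \ref{structure}, the volume form $\mu/F$ is adapted. \qed

\section{Proof of Theorem \ref{conThm}}\label{proof2}

Locally $\omega_i=\sum_\alpha g_{i\alpha}\,\dd q_\alpha$, where the functions $g_{i\alpha}$ and $q_\alpha$ are basic. Differentials of basic functions lie in $U$, so these functions commute with respect to $P$. Hence the fields $P\dd q_\alpha$ commute and annihilate all $g_{i\alpha}$. This proves the first claim.

For a foliate vector field $Y$, define the matrix $b=b(Y)$ by
$$
[Y,X_j]=\sum_ib^i_jX_i .
$$
Write $b'=b(Y')$. The Jacobi identity and the relations $[X_j,X_k]=0$ give
\begin{align}
X_jb^i_k&=X_kb^i_j,\label{closedEq}\\
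b([Y,Y'])&=Yb'-Y'b+bb'-b'b.\label{jacobiEq}
\end{align}
We will obtain $\Gamma$ by averaging $b$.

Let $\nu$ be the volume form with $\nu(X_1,\dots,X_n,Y_0,\dots,Y_n)=1$. For foliate $Y$,
\begin{align}\label{divEq}
\operatorname{div}_\nu Y=h_Y-\tr b(Y),
\end{align}
where the basic function $h_Y$ is defined by $L_Y(\omega_0\wedge\dots\wedge\omega_n)=h_Y\,\omega_0\wedge\dots\wedge\omega_n$. In particular, the action $\phi$ preserves $\nu$.

By Theorem \ref{molino}, basic functions are the functions on the base of a fibration of $M$. For $f\in C^\infty(M)$, let $Af$ be the average of $f$ over the fibres with respect to $\nu$. It is the unique smooth basic function such that
$$
\int_Mg\,f\,\nu=\int_Mg\,Af\,\nu\quad\mbox{for all smooth basic }g .
$$
The operator $A$ is linear over basic functions. For foliate $Y$ and basic $g$, the function $Yg$ is basic. So integration by parts and (\ref{divEq}) give
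\begin{align}\label{avEq}
A(X_if)=0\ \mbox{ for all }f,\qquad A(Yf)=A\bigl(f\tr b(Y)\bigr)\ \mbox{ if }Af=0 .
\end{align}

\begin{lemma}\label{divCurl}
Let $u_1,\dots,u_n,v_1,\dots,v_n$ be smooth functions such that $X_ju_k=X_ku_j$, $X_jv_k=X_kv_j$ and $Au_j=0$ for all $j,k$. Then $A(u_kv_j)=A(u_jv_k)$.
\end{lemma}
\begin{proof}
For $p\in\R^n$ we have
$$
u_j\circ\phi_p-u_j=X_j\int_0^1\sum_kp_k\,(u_k\circ\phi_{tp})\,\dd t .
$$
Let $u_j^T$ be the mean of $u_j\circ\phi_p$ over $p\in[-T,T]^n$. Then $u^T_j=u_j+X_jH$, where the smooth function $H$ depends on $T$ but not on $j$. For basic $g$,
$$
\int_Mg\,(v_jX_kH-v_kX_jH)\,\nu=-\int_MgH\,(X_kv_j-X_jv_k)\,\nu=0 .
$$
Hence
\begin{align}\label{meanEq}
\int_Mg\,(u_kv_j-u_jv_k)\,\nu=\int_Mg\,(u^T_kv_j-u^T_jv_k)\,\nu .
\end{align}
By the mean ergodic theorem, $u_j^T$ converges in $L^2(\nu)$ to the orthogonal projection of $u_j$ onto the space of $\phi$-invariant functions. Smooth basic functions are dense in this space by Proposition \ref{smoothing}. Since $Au_j=0$, the projection is zero. So the right-hand side of (\ref{meanEq}) tends to zero as $T\to\infty$.
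\end{proof}

Put
$$
\Gamma=\sum_{l=0}^nA\bigl(b(Y_l)\bigr)\,\omega_l .
$$
Any foliate field has the form $Y=\sum g_lY_l+\sum c^iX_i$ with basic $g_l$. Then $b(Y)^i_j=\sum g_l\,b(Y_l)^i_j-X_jc^i$. By (\ref{avEq}), $\Gamma(Y)=A(b(Y))$ for every foliate $Y$.

Let us prove (\ref{flatEq}). For foliate $Y,Y'$ write
$$
b(Y)=\Gamma(Y)+\beta,\qquad b(Y')=\Gamma(Y')+\beta',
$$
so that $A\beta=A\beta'=0$. Apply $A$ to (\ref{jacobiEq}) and use (\ref{avEq}). We get
\begin{align*}
\Gamma([Y,Y'])={}&Y\Gamma(Y')-Y'\Gamma(Y)+[\Gamma(Y),\Gamma(Y')]\\
&+A\bigl(\beta'\tr\beta-\beta\tr\beta'+\beta\beta'-\beta'\beta\bigr).
\end{align*}
By (\ref{closedEq}), the rows of $\beta$ and $\beta'$ satisfy the assumptions of Lemma \ref{divCurl}. Therefore
$$
A\bigl(\beta^i_k\,\beta'^{\,k}_{\ j}\bigr)=A\bigl(\beta^i_j\,\beta'^{\,k}_{\ k}\bigr)\quad\mbox{for all }i,j,k .
$$
Summation over $k$ gives $A(\beta\beta')=A(\beta\tr\beta')$. In the same way, $A(\beta'\beta)=A(\beta'\tr\beta)$. So the last term in the formula for $\Gamma([Y,Y'])$ vanishes. Foliate fields span $TM$ at every point, and (\ref{flatEq}) follows.

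It remains to prove (\ref{torsionEq}). Let $\Omega$ be the symplectic form on the leaves of $\Sy$, with the sign chosen so that $\iota_{X_j}\Omega=\omega_j$ on these leaves. Then $\dd\omega_j=L_{X_j}\Omega$ along $\Sy$. So, for foliate $Y,Y'$ tangent to $\Sy$,
$$
\dd\omega_j(Y,Y')=X_j\bigl(\Omega(Y,Y')\bigr)+\sum_{i=1}^n\Bigl(b(Y)^i_j\,\omega_i(Y')-b(Y')^i_j\,\omega_i(Y)\Bigr).
$$
The left-hand side and the functions $\omega_i(Y),\omega_i(Y')$ are basic. Applying $A$, we get (\ref{torsionEq}) evaluated on $Y,Y'$. This is enough, since the foliate fields $X_1,\dots,X_n,Y_1,\dots,Y_n$ span the tangent spaces of $\Sy$. \qed

\section{Proof of Theorem \ref{mainThm}}\label{proof3}

Assume that every finite-dimensional real representation of $\pi_1(M)$ has finite image. By induction of representations, the same holds for subgroups of finite index. So we may replace $M$ by any finite cover. In particular, we may take $M$ orientable. The assumption also implies that $H^1(M,\R)=0$.

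Suppose that $\kappa\equiv0$. Then $\theta$ is closed, hence exact, and after a change of $\mu$ we have $\theta=0$. Since $\tau=0$ as well, $\omega_0$ is closed, hence exact. This is impossible, because $M$ is closed and $\omega_0$ has no zeros.

So $\kappa\not\equiv0$. By Theorem \ref{dichThm}, there is an adapted volume form, and Theorem \ref{conThm} applies. The monodromy of $\Gamma$ is finite, and we pass to a finite cover on which it is trivial. Formula (\ref{actionForm}) now gives global forms $a_1,\dots,a_n$ which vanish on $\LL$ and which are closed and independent along $\Sy$.

Choose vector fields $Z_1,\dots,Z_n$ tangent to $\Sy$ with $a_i(Z_j)=\delta_{ij}$. For $q\in\R^n$ let $\zeta_q$ be the time-one flow of $\sum q_iZ_i$. Let $S_x$ be the leaf of $\Sy$ through $x$, and define
$$
\Psi_x\colon\R^n\times\R^n\to S_x,\qquad\Psi_x(p,q)=\phi_p(\zeta_q(x)).
$$

\begin{lemma}\label{coverLemma}
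The map $\Psi_x$ is a universal covering.
\end{lemma}
\begin{proof}
Lift $\phi$, $\zeta_q$ and $a_i$ to the universal cover $\tilde S$ of $S_x$, and choose a point $\tilde x$ over $x$. Let $I\colon\tilde S\to\R^n$ be the submersion given by $\dd I_i=a_i$ and $I(\tilde x)=0$. Then $I\circ\zeta_q=I+q$. So $(q,y)\mapsto\zeta_q(y)$ is a diffeomorphism $\R^n\times I^{-1}(0)\to\tilde S$. Hence all fibres of $I$ are connected and simply connected.

The action $\phi$ preserves these $n$-dimensional fibres and is locally free. It is transitive on each fibre by connectedness, and free by simple connectedness. Therefore $(p,q)\mapsto\phi_p(\zeta_q(\tilde x))$ is a diffeomorphism $\R^{2n}\to\tilde S$.
\end{proof}

\begin{lemma}\label{vanLemma}
The foliation $\Sy$ has no vanishing cycles.
\end{lemma}
\begin{proof}
Suppose that $\gamma_t$ is a vanishing cycle. Let $J$ be an open transversal arc which contains the base points $x_t$ of the loops $\gamma_t$ for small $t$. Consider the map
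$$
G\colon J\times\R^{2n}\to M,\qquad G(x,p,q)=\Psi_x(p,q).
$$
For fixed $(p,q)$, the diffeomorphism $\phi_p\zeta_q$ of $M$ preserves $\Sy$, so it takes $J$ to a transversal. Together with Lemma \ref{coverLemma}, this shows that $G$ is a local diffeomorphism. The leaves of $G^*\Sy$ are the sets $\{x\}\times\R^{2n}$.

By Lemma \ref{coverLemma}, $\gamma_0$ lifts through $G$ to a path starting at $(x_0,0,0)$. This path is compact, so the lift extends to a continuous family of lifts $\tilde\gamma_t$ of $\gamma_t$, starting at $(x_t,0,0)$, for small $t$. The path $\tilde\gamma_t$ lies in $\{x_t\}\times\R^{2n}$. So it is the lift of $\gamma_t$ to the universal cover of its leaf, and it is closed for $t>0$. By continuity $\tilde\gamma_0$ is closed. Thus $\gamma_0$ is contractible in its leaf, a contradiction.
\end{proof}

The foliation $\Sy$ is co-oriented by $\omega_0$. Lift it to the universal cover of $M$. By Lemmas \ref{coverLemma}, \ref{vanLemma} and Theorem \ref{novikov}, the lifted leaves are diffeomorphic to $\R^{2n}$, and the lifted foliation has no closed transversals. A leaf which is not a closed subset would meet a closed transversal, so all lifted leaves are closed subsets. By Theorem \ref{palmeira}, the universal cover of $M$ is diffeomorphic to $\R^{2n+1}$. \qed

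\end{document}
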